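\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}

\title[Steklov eigenvalue comparison for critical metrics]{Steklov eigenvalue comparison for critical metrics of the volume functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the first nonzero Steklov eigenvalue of a compact $V$-static manifold with scalar curvature of any sign. For negative scalar curvature we find the optimal dimension-free bound, in the optimal range of the boundary mean curvature and without assuming that the boundary is connected. In all sufficiently large dimensions we prove the sharp comparison with the hyperbolic ball in this whole range, with rigidity. For positive scalar curvature we show that the comparison with the spherical ball is false, and we prove a bound which strictly improves that of Di\'ogenes, Gon\c{c}alves and Ribeiro and also covers static metrics.
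\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq3$, be a compact connected Riemannian manifold with nonempty boundary. It is called \emph{$V$-static} if there are a constant $\kappa$ and a smooth function $f$, positive in the interior and zero on $\partial M$, such that
\begin{equation}\label{VS}
-(\Delta f)g+\nabla^2f-fRic=\kappa g.
\end{equation}
For $\kappa\neq0$ this is the equation for critical points of the volume among metrics with given constant scalar curvature and given boundary metric, studied by Miao and Tam \cite{MT09,MT11} and by Corvino, Eichmair and Miao \cite{CEM}. For $\kappa=0$ it is the static vacuum equation. The scalar curvature $R$ of a solution is constant, and $\partial M$ is umbilical with locally constant mean curvature $H$, of the same sign as $\kappa$. Throughout the paper we write
\[
K=\frac{R}{n(n-1)},\qquad h=\min_{\partial M}\frac{H}{n-1}.
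\]
The model solution is the geodesic ball $B_h$, in the simply connected space form of curvature $K$, whose boundary has principal curvatures $h$. It exists for every $h$ if $K>0$, and for $h>\sqrt{-K}$ if $K\leq0$.

We are concerned with the first nonzero eigenvalue $p_1$ of the Steklov problem
\[
\Delta u=0\ \text{ in }M,\qquad \frac{\partial u}{\partial\nu}=p\,u\ \text{ on }\partial M.
\]
Escobar \cite{Esc97} proved that $p_1>c/2$ if $Ric\geq0$ and the principal curvatures of $\partial M$ are at least $c>0$, and he conjectured in \cite{Esc99} that $p_1\geq c$. Xia and Xiong \cite{XX} confirmed this for nonnegative sectional curvature, by combining the weighted Reilly formula of Qiu and Xia \cite{QX} with a Pohozaev identity. Liu and Yang \cite{LY} allowed some negative sectional curvature, still with $Ric\geq0$. The conjecture itself has recently been disproved \cite{SWW,GH}.

On a $V$-static manifold no bound on the Ricci tensor is needed. Di\'ogenes, Gon\c{c}alves and Ribeiro \cite[Theorem 1]{DGR} proved that, if $R\geq0$, $\kappa\neq0$ and $\partial M$ is connected, then
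\begin{equation}\label{old}
p_1\geq h,
\end{equation}
with equality only for Euclidean balls. To our knowledge this is the best available estimate in this setting. It says nothing when $\kappa\leq0$, and it fails for hyperbolic balls. The natural statement to hope for is the comparison
\begin{equation}\label{comparison}
p_1\ \geq\ p_1(B_h)=\frac{|\partial B_h|}{Vol(B_h)}-(n-1)h,
\end{equation}
which reduces to \eqref{old} when $R=0$.

Our first result treats nonpositive scalar curvature in every dimension.

\begin{theorem}\label{thmA}
Let $(M^n,g,f)$, $n\geq3$, be a compact $V$-static manifold with possibly disconnected boundary, $R\leq0$ and $h>\sqrt{-K}$. Then
\begin{equation}\label{ineqA}
p_1\geq h+\frac Kh .
\end{equation}
Equality holds if and only if $(M^n,g)$ is a Euclidean ball.
\end{theorem}

For $n\geq4$ the right-hand side of \eqref{ineqA} is at least $\frac{n-3}{n-1}p_1(B_h)$; see Remark \ref{ratio}. Hence \eqref{ineqA} is the best possible bound that depends on $K$ and $h$ alone. An expression of the same form occurs in the work of Liu and Yang (see the remark after \cite[Theorem 1.1]{LY}), but under the hypothesis $Ric\geq0$, which excludes $R<0$.

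Using Theorem \ref{thmA} as an a priori estimate, we prove \eqref{comparison} itself in all large dimensions. The dimension threshold does not depend on the radius of the model ball.

\begin{theorem}\label{thmB}
There is an absolute constant $n_0$ with the following property. Let $(M^n,g,f)$, $n\geq n_0$, be a compact $V$-static manifold with possibly disconnected boundary, $R\leq0$ and $h>\sqrt{-K}$. Then
\[
p_1\geq p_1(B_h).
\]
Equality holds if and only if $(M^n,g)$ is isometric to $B_h$.
\end{theorem}

For positive scalar curvature we improve \eqref{old} by a definite amount, and obtain a positive lower bound for every value of $\kappa$.

\begin{theorem}\label{thmC}
Let $(M^n,g,f)$, $n\geq3$, be a compact $V$-static manifold with connected boundary, $R>0$ and arbitrary $\kappa$. Then
\begin{equation}\label{ineqC}
p_1>\frac12\left(h+\sqrt{h^2+K}\right).
\end{equation}
If $\kappa\leq0$, then moreover $p_1(p_1-h)\geq R/(3n-2)$. In particular, $p_1^2\geq R/(3n-2)$ for static metrics.
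\end{theorem}

Finally, we show that the restrictions on $h$ and on the sign of $R$ in Theorems \ref{thmA} and \ref{thmB} are not due to the method.

\begin{proposition}\label{examples}
\leavevmode
\begin{enumerate}
\item[(i)] Let $n\geq3$ and $K=-1$. For every $h<1$ close enough to $1$, there are compact $V$-static $n$-manifolds with connected boundary, with these values of $K$ and $h$, and with $p_1$ arbitrarily small.
\item[(ii)] Let $n\geq4$ and $K=1$. There is a compact static $n$-manifold with connected boundary such that $p_1^2\leq\frac{R}{2(n-1)}<p_1(\mathbb S^n_+)^2$. Thus \eqref{comparison} is false for $R>0$.
\end{enumerate}
\end{proposition}

By (ii), the static bound in Theorem \ref{thmC} has the correct order in $n$. Two questions are not settled here. We do not know whether \eqref{comparison} holds for $R<0$ and $3\leq n<n_0$, and we have not computed a value of $n_0$. Nor do we know the optimal bound for $R>0$.

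The difficulty for $R<0$ is that the identity behind \eqref{old} has an integrand which changes sign. We replace it by a weighted identity that is exact on the hyperbolic ball. The errors involve the traceless Ricci tensor and the defect in a gradient estimate for $f$. They are absorbed by coupling Bochner's formula for the eigenfunction with the Robinson--Shen type identity of Baltazar, Batista and Ribeiro \cite{BBR}. Section \ref{background} collects the identities and the one-variable estimates we need, and Section \ref{proofs} contains the proofs.

\section{Background}\label{background}

Put $k=\kappa/(n-1)$, $\phi=Kf+k$ and $T=f\mathring{Ric}$, where $\mathring{Ric}$ is the traceless Ricci tensor. Then \eqref{VS} reads
\begin{equation}\label{hess}
\nabla^2f=fRic-(nKf+k)g=T-\phi g,\qquad \Delta f=-n\phi .
\end{equation}
On each component of $\partial M$, the function $|\nabla f|$ is a positive constant, the outward normal is $\nu=-\nabla f/|\nabla f|$, and $H=\kappa/|\nabla f|$; see \cite{MT09,CEM}. We identify symmetric $2$-tensors with endomorphisms and omit volume elements. We shall use the following theorem of Miao and Tam \cite[Theorem 1.1]{MT11}: a compact connected Einstein $V$-static manifold with boundary and $\kappa\neq0$ is a geodesic ball in a simply connected space form.

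The next lemma is known; see \cite[Lemma 2]{BBR}, and \cite{BM} for the static case.

\begin{lemma}\label{lemD}
Let $c=\max_{\partial M}|\nabla f|$ and $D=c^2-|\nabla f|^2-Kf^2-2kf$. Then
\begin{equation}\label{RS}
\nabla D=-2T\nabla f,\qquad \dv\left(f^{-1}\nabla D\right)=-2f^{-1}|T|^2,\qquad D\geq0.
\end{equation}
If $\kappa\neq0$ and $D\equiv0$, then $(M,g)$ is a geodesic ball in a simply connected space form.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{hess}, and the second from $\dv\mathring{Ric}=0$. By the strong maximum principle in the interior, $D$ attains its minimum on $\partial M$, where it is nonnegative. If $D\equiv0$, then $T=0$ and $g$ is Einstein.
\end{proof}

\subsection{A Reilly-type identity}
For the gradient of a harmonic function, the following identity is a pointwise form of \cite[Proposition 2]{DGR}; compare \cite{QX,XX}.

\begin{lemma}\label{lemY}
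For a vector field $V$, let $Y_V=f\nabla_VV-f(\dv V)V-V(f)V$. Then
\[
\dv Y_V=f\left[\tr(\nabla V\circ\nabla V)-(\dv V)^2\right]-2V(f)\dv V+(nKf+k)|V|^2,
\]
and $\langle Y_V,\nu\rangle=|\nabla f|\langle V,\nu\rangle^2$ on $\partial M$. In particular, if $u$ is harmonic, then
\begin{equation}\label{basic}
\int_{\partial M}|\nabla f|\Big(\frac{\partial u}{\partial\nu}\Big)^2=\int_Mf|\nabla^2u|^2+\int_M(nKf+k)|\nabla u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{hess} together with
\begin{align*}
\dv(\nabla_VV)&=\tr(\nabla V\circ\nabla V)+Ric(V,V)+V(\dv V),\\
V(V(f))&=\nabla^2f(V,V)+\langle\nabla_VV,\nabla f\rangle.\qedhere
\end{align*}
\end{proof}

For $R>0$ we apply this to the solution of a Neumann problem. This way of obtaining Poincar\'e inequalities is classical (see \cite{KM}), and the use of a power of the weight is in the spirit of \cite{LX}.

\begin{lemma}\label{lemN}
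Let $\varepsilon>0$, $\omega=f+\varepsilon$ and $m\in[0,1]$, and let $u$ be smooth with $\int_M\omega u=0$. There is a smooth vector field $V$, tangent to $\partial M$, with $\dv(\omega V)=-\omega u$ and
\begin{equation}\label{neumann}
\int_M\rho_m|V|^2\leq\int_M\left(fu^2-2\varepsilon u\ell-2\varepsilon\ell^2\right),
\end{equation}
where $\ell=V(f)/\omega$ and $\rho_m=nKf+k+m\dv\left(\frac f\omega\nabla f\right)$.
\end{lemma}

\begin{proof}
Solve $\dv(\omega^{1+m}\nabla w)=-\omega u$ with $\partial w/\partial\nu=0$, and put $V=\omega^m\nabla w$ and $\xi=m\nabla f/\omega$. Since $\nabla_iV_j=\omega^mw_{ij}+\xi_iV_j$, we have
\[
\tr(\nabla V\circ\nabla V)+2\langle\nabla_\xi V,V\rangle
=|\omega^m\nabla^2w+\xi\otimes V+V\otimes\xi|^2-m^2\ell^2\geq-\ell^2 .
\]
Also $\dv V=-u-\ell$. Hence Lemma \ref{lemY} gives
\begin{align*}
\dv\left(Y_V+f|V|^2\xi\right)&\geq\rho_m|V|^2-f\ell^2-f(u+\ell)^2+2\omega\ell(u+\ell)\\
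&=\rho_m|V|^2-fu^2+2\varepsilon u\ell+2\varepsilon\ell^2 .
\end{align*}
The field on the left vanishes on $\partial M$, and \eqref{neumann} follows by integration.
\end{proof}

\subsection{Divergence identities for negative scalar curvature}\label{secneg}
In this subsection and the next, $K=-1$ and $h>1$. Then $k>0$ and $c=k/h<k$. We multiply $f$ by a positive constant so that $k^2-c^2=1$. Thus $k$ and $c$ are the hyperbolic cosine and sine of the radius of $B_h$, and $h-1/h=1/(kc)$. Put
\[
v=\nabla\phi=-\nabla f,\qquad W=|v|^2 .
\]
Then $D=\phi^2-1-W$. Since $D\geq0$, $M$ is connected and $\phi=k-f$, we have $1\leq\phi\leq k$. Moreover,
\begin{equation}\label{structure}
\nabla v=\phi g-T,\qquad\nabla D=2Tv .
\end{equation}
A function $G(t)$ on $[1,k]$ is identified with the function $G(\phi)$ on $M$, and a prime denotes $d/dt$. In particular $f=k-t$. With
\[
s=\sqrt{t^2-1},\qquad\cD G=s^2G'+ntG,
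\]
we have $W+D=s^2$ and $\dv(Gv)=\cD G-DG'$. For a harmonic function $u$ we write
\[
X=\nabla u,\qquad A=\nabla^2u,\qquad z=\langle X,v\rangle,
\]
so that
\begin{equation}\label{gradz}
\nabla z=Av+\phi X-TX.
\end{equation}

\begin{lemma}\label{lemZ}
For $C^1$ functions $a,b,e$ of $t$, set
\begin{align*}
Z_{a,b,e}&=a\,(fAX+zX)+b\,|X|^2v+e\,z\,(zv+DX),\\
N&=f^2D\,AX-\tfrac12f^2|X|^2\nabla D-\tfrac32fD|X|^2v .
\end{align*}
Then
\begin{align}
\dv Z_{a,b,e}={}&af|A|^2+(fa'+2b+eD)A(X,v)+2ezA(v,v)\notag\\
&+\left[a'+(n+2)\phi e+s^2e'\right]z^2-eD\,T(X,X)\label{divZ}\\
&+\left[a(k-nf)+n\phi b+b'W+e\phi D\right]|X|^2,\notag\\[1mm]
\dv N={}&f^2|T|^2|X|^2+fD\,T(X,X)+f^2D|A|^2-5fD\,A(X,v)\label{divN}\\
&-\left[(n-1)f^2+\tfrac32nf\phi-\tfrac32W\right]D|X|^2.\notag
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lemY}, $\dv(fAX+zX)=f|A|^2+(k-nf)|X|^2$. Let $U=z(zv+DX)$. Then $\langle U,v\rangle=s^2z^2$. By \eqref{structure} and \eqref{gradz}, the terms containing $T(X,v)$ cancel in $\dv U$, and
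\[
\dv U=2zA(v,v)+(n+2)\phi z^2+D\left[A(X,v)+\phi|X|^2-T(X,X)\right].
\]
The product rule now gives \eqref{divZ}.

By \eqref{RS}, $\dv(f^2\nabla D)=-2f^2|T|^2-3f\langle v,\nabla D\rangle$. Also $fRic=T-(n-1)fg$. Hence the three summands of $N$ have divergences
\begin{gather*}
f^2D|A|^2+fD\,T(X,X)-(n-1)f^2D|X|^2+f^2A(X,\nabla D)-2fD\,A(X,v),\\
-f^2A(X,\nabla D)+f^2|T|^2|X|^2+\tfrac32f|X|^2\langle v,\nabla D\rangle,\\
-\tfrac32f|X|^2\langle v,\nabla D\rangle-3fD\,A(X,v)-\tfrac32(nf\phi-W)D|X|^2 .
\end{gather*}
Their sum is \eqref{divN}.
\end{proof}

\subsection{The hyperbolic ball and the sharp weight}
For continuous $F$, the equation $\cD G=F$ has exactly one bounded solution, namely
\[
\cD^{-1}F=s^{-n}\int_1^ts^{n-2}F .
\]
Rescaling the interval of integration to $[0,1]$ shows that $\cD^{-1}$ preserves $C^j([1,k])$. Define
\[
\chi=\frac1{(n-1)\cD^{-1}1},\qquad\mu=(n-1)(\chi-t),\qquad\lambda=\frac{\chi'}\chi,\qquad\tau=\frac{\chi''}{\chi\mu}.
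\]
The equation $\cD(1/\chi)=n-1$ gives
\begin{equation}\label{riccati}
s^2\lambda=t-\mu,\qquad s^2\mu'+\mu^2+(n-2)t\mu=n-1,\qquad\mu(1)=1 .
\end{equation}
In particular $\mu>0$. Differentiating the first identity, and using $\mu\tau=\lambda'+\lambda^2$, we obtain
\begin{equation}\label{model}
\cD\lambda=n-1-\frac{1-\mu^2}{s^2},\qquad
\mu(\lambda+s^2\tau)=\frac{\mu^2-1+(n-1)(t\mu-1)}{s^2}.
\end{equation}
It follows from \eqref{riccati} and \eqref{model} that
\begin{equation}\label{model2}
(n-2)\lambda+(n-1)s^2\tau+n\mu'/\mu=0 .
\end{equation}

On $B_h$ we have $\phi=\cosh r$, $s=\sinh r$, $D=0$ and $T=0$, where $r$ is the distance to the center. By separation of variables, the first Steklov eigenfunctions are $\psi\vartheta$, where $\vartheta$ is a spherical harmonic of degree one and
\[
\psi=\sinh^{1-n}r\int_0^r\sinh^{n-1}=\frac{s}{(n-1)\chi}.
\]
Since $s\psi_r=\mu\psi$, we get
\begin{equation}\label{pball}
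p_1(B_h)=\mu(k)/c .
\end{equation}

\begin{remark}\label{ratio}
By \eqref{riccati}, the function $m=t\mu$ satisfies $m(1)=1$ and
\[
s^2m'/t=n-1-(n-3)m-(m+m^2)/t^2 .
\]
For $n\geq4$ it therefore never reaches $\frac{n-1}{n-3}$. Hence $p_1(B_h)<\frac{n-1}{n-3}\left(h-\frac1h\right)$.
\end{remark}

In the rest of this subsection and in the proof of Theorem \ref{thmB}, the dimension $n$ is larger than an absolute constant, and $C$ denotes absolute constants. \emph{In particular, no constant depends on $n$ or on $k$.} Put
\[
\|G\|_{m,j}=\max_{0\leq i\leq j}\ \max_{1\leq t\leq k}\ t^{i-m}|G^{(i)}(t)|,
\]
and write $G=O_{m,j}(\varepsilon)$ if $\|G\|_{m,j}\leq C\varepsilon$. Only $j\leq5$ occurs. The indices $m$ add under multiplication, and $f=O_{0,j}(k)$.

\begin{lemma}\label{lemest}
For $j\leq5$ we have $\|\cD^{-1}F\|_{-3,j}\leq\frac Cn\|F\|_{-2,j}$. Moreover,
\begin{equation}\label{asymp}
\begin{aligned}
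\mu&=t^{-1}+O_{-1,4}(1/n),&\qquad\chi&=t+O_{-1,4}(1/n),\\
\lambda&=t^{-1}+O_{-3,3}(1/n),&\tau&=\tfrac2nt^{-3}+O_{-3,2}(1/n^2).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\cD^{-1}F$, and let $\cD_i$ be the operator $\cD$ with $n+2i$ in place of $n$. Differentiating $i$ times gives
\[
\cD_iG^{(i)}=F^{(i)}-i(n+i-1)G^{(i-1)} .
\]
The operator $\cD_i^{-1}$ preserves positivity, and $\cD_it^{-3-i}\geq(n-3)t^{-2-i}$. The first assertion follows by induction on $i$.

Now take $G=\cD^{-1}t^{-2}$. From $ntG=t^{-2}-s^2G'$ we get $G=\frac1nt^{-3}+O_{-3,4}(1/n^2)$. Since $\cD t^{-1}=n-1+t^{-2}$, we have $1/\chi=1/t-G$, and so $\mu=(n-1)t^2G/(1-tG)$. This gives the estimate for $\mu$. The others follow from $\chi=t+\mu/(n-1)$.
\end{proof}

The next lemma produces the weight used in the proof of Theorem \ref{thmB}.

\begin{lemma}\label{lemODE}
Let $q=\mu-f(1-\mu^2)/s^2$. There are a function $\sigma=1+O_{0,2}(1/n)$ in $C^2([1,k])$ and a constant $\gamma_0$, with $|\gamma_0-k|\leq Ck/n$, such that
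\begin{equation}\label{ODE}
\tfrac12\cD(f\sigma')-\mu f\sigma'+q\sigma=\gamma_0\chi^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{model} and \eqref{asymp}, $(1-\mu^2)/s^2=n-1-\cD\lambda=O_{-2,2}(1)$. Hence $q=O_{-2,2}(k)$. Let $\mathcal L=\cD-2\mu$. By Lemma \ref{lemest} and a Neumann series, the operator $\mathcal L^{-1}=(1-2\cD^{-1}\mu)^{-1}\cD^{-1}$ satisfies $\|\mathcal L^{-1}F\|_{-3,2}\leq\frac Cn\|F\|_{-2,2}$. Evaluating the equation at $t=k$ then gives
\begin{equation}\label{endpoint}
\Big|(\mathcal L^{-1}F)(k)-\frac{F(k)}{nk}\Big|\leq\frac{C}{n^2k^3}\|F\|_{-2,2}.
\end{equation}
For any $\sigma\in C^2([1,k])$, define
\[
\gamma_0(\sigma)=\frac{\mathcal L^{-1}(q\sigma)(k)}{\mathcal L^{-1}(\chi^{-2})(k)},\qquad
G=2\mathcal L^{-1}\left(\gamma_0(\sigma)\chi^{-2}-q\sigma\right).
\]
Then $G(k)=0$. Since $q(k)=\mu(k)$, \eqref{asymp} and \eqref{endpoint} show that
\[
|\gamma_0(\sigma)-k\sigma(k)|\leq\frac{Ck}n\|\sigma\|_{0,2},\qquad\|G\|_{-3,2}\leq\frac{Ck}n\|\sigma\|_{0,2}.
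\]
We also have $\|G/f\|_{-3,1}\leq\frac Ck\|G\|_{-3,2}$. This is clear where $t\leq k/2$, and where $t\geq k/2$ it follows from $G/f=-\int_0^1G'(t+xf)\,dx$.

Therefore the linear operator $\mathcal T\sigma=\int_k^tG/f$ has norm at most $C/n$ with respect to $\|\cdot\|_{0,2}$. Take $\sigma=(1-\mathcal T)^{-1}1$ and $\gamma_0=\gamma_0(\sigma)$. Then $\sigma(k)=1$ and $f\sigma'=G$, which is \eqref{ODE}.
\end{proof}

\section{Proof of the Main Results}\label{proofs}

In the proofs of the three theorems, $p=p_1$ and $u$ is a corresponding eigenfunction with $\int_{\partial M}u^2=1$. Thus $\int_{\partial M}u=0$ and $\int_M|\nabla u|^2=p$.

\subsection{Proof of Theorem \ref{thmA}}
\begin{proof}
Suppose first that $K=0$. Since $|\nabla f|\leq k/h$ on $\partial M$, \eqref{basic} gives $p\geq h$. If equality holds, then $X=\nabla u$ is parallel and nonzero. Hence $Ric(X)=0$, and \eqref{hess} gives $\nabla(X(f))=-kX$. So $X(f)$ has zero Hessian and is nonzero on a dense set. The Lie derivative of \eqref{hess} along the Killing field $X$ is $\nabla^2(X(f))=X(f)Ric$. Thus $Ric=0$, and $M$ is a Euclidean ball. Conversely, a Euclidean ball has $p=h$.

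Now let $K<0$. After scaling, we are in the setting of Section \ref{secneg}. Put
\[
\eta=\frac2{n-1}\leq1,\qquad\varepsilon=\frac\eta{4k},\qquad Z=Z_{a,b,e}+\varepsilon N,
\]
where $a=\phi^2$, $b=f\phi$ and $e=\eta f/\phi$. We claim that
\begin{equation}\label{claimA}
\dv Z\geq k|X|^2+\phi z^2 .
\end{equation}
Let $x=f/k$ and $\theta=D/\phi^2$. Both lie in $[0,1]$, and $W\leq(1-\theta)\phi^2$. In \eqref{divZ}, the coefficients of $z^2$ and $|X|^2$ are, respectively,
\[
(2-\eta)\phi+(n+1)\eta f+\eta k\phi^{-2}\qquad\text{and}\qquad k+kD+2fW+\eta fD .
\]
The total coefficient of $A(X,v)$ in $\dv Z$ is $\xi f\phi$, where
\[
\xi=4+\eta\theta\left(1-\tfrac54(1-x)\right),\qquad0<\xi\leq4+\eta\theta .
\]
Discarding nonnegative terms and using $n\eta\leq3$, we obtain from Lemma \ref{lemZ} that
\[
\dv Z\geq k|X|^2+\phi z^2+fS_1+S_2+S_3,
\]
where
\begin{align*}
S_1&=\phi^2|A|^2+\xi\phi A(X,v)+\frac{2\eta}\phi zA(v,v)+(n+1)\eta z^2+(2W+\eta D)|X|^2,\\
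S_2&=\varepsilon f^2|T|^2|X|^2-\Big(\frac\eta\phi-\varepsilon\Big)fD\,T(X,X),\\
S_3&=\left[1-\tfrac12x^2-\tfrac98x(1-x)\right]kD|X|^2 .
\end{align*}

At a given point, choose an orthonormal frame $\{E_i\}$ with $v=\sqrt WE_1$. Since $A$ is traceless, $|A|^2\geq\frac n{n-1}A_{11}^2+2\sum_{i>1}A_{1i}^2$. Hence the first three terms of $S_1$ add up to at least
\[
\frac n{n-1}\phi^2A_{11}^2+\Big(\xi+\frac{2\eta W}{\phi^2}\Big)\phi A_{11}z+\sum_{i>1}\left(2\phi^2A_{1i}^2+\xi\phi A_{1i}\sqrt WX_i\right).
\]
Here $0<\xi+2\eta W/\phi^2\leq4+2\eta=2n\eta$. Completing the squares, we bound this expression from below by $-2n\eta z^2-\frac{\xi^2}8(W|X|^2-z^2)$. Since $2+(n+1)\eta=2n\eta$, it follows that
\[
S_1\geq\Big(2-\frac{\xi^2}8\Big)(W|X|^2-z^2)+\eta D|X|^2 .
\]
Now $\xi^2/8-2\leq\eta\theta(1+\theta/8)$ and $\theta W\leq(1-\theta)D$. Therefore
\[
S_1\geq\eta\left[1-(1+\theta/8)(1-\theta)\right]D|X|^2\geq\tfrac78\eta\theta D|X|^2 .
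\]
Since $T$ is traceless, $T(X,X)^2\leq\frac{n-1}n|T|^2|X|^4$. As $0\leq\eta/\phi-\varepsilon\leq\eta/\phi$, we get
\[
S_2\geq-\frac{n-1}n\,\frac{\eta^2D^2}{4\varepsilon\phi^2}|X|^2=-\frac2n\theta kD|X|^2 .
\]
Using $\eta\geq2/n$, $\theta\leq1$ and $n\geq3$, we find $fS_1+S_2\geq-\frac23\left(1-\frac78x\right)kD|X|^2$. Thus
\[
fS_1+S_2+S_3\geq\left(\tfrac13-\tfrac{13}{24}x+\tfrac58x^2\right)kD|X|^2\geq0,
\]
because the quadratic has negative discriminant. This proves \eqref{claimA}.

On $\partial M$ we have $z=|\nabla f|pu\not\equiv0$ and $\langle Z,\nu\rangle=k^2|\nabla f|p^2u^2\leq k^2cp^2u^2$. Integrating \eqref{claimA} gives $k^2cp^2>kp$, that is, $p>1/(kc)=h-1/h$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
\begin{proof}
The case $K=0$ is contained in Theorem \ref{thmA}, so we work in the setting of Section \ref{secneg}. With $\sigma$ and $\gamma_0$ as in Lemma \ref{lemODE}, put
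\[
a=\chi^2\sigma,\qquad b=2af\lambda-\tfrac12fa'=af\lambda-\tfrac12f\chi^2\sigma',\qquad e=af\tau .
\]

\smallskip
\noindent\emph{Step 1: the square containing the Hessian.}
Let $y=z-\mu u$, and let $\cB$ be the traceless part of
\[
A+\lambda(X\otimes v+v\otimes X)+\tau z\,v\otimes v .
\]
For the eigenfunction $\psi\vartheta$ of $B_h$, both $y$ and $\cB$ vanish. Indeed, $z=\mu u$ there, so $\chi\cB$ is the traceless Hessian of $\chi u=s\vartheta/(n-1)$, which is the restriction of a linear function on Minkowski space.

In general,
\begin{align*}
|\cB|^2={}&|A|^2+4\lambda A(X,v)+2\tau zA(v,v)\\
&+2\lambda^2(W|X|^2-z^2)+\tfrac{n-1}n(2\lambda+\tau W)^2z^2 .
\end{align*}
Substituting this and $W=s^2-D$ into \eqref{divZ}, we obtain
\begin{equation}\label{step1}
\dv Z_{a,b,e}=af|\cB|^2+\gamma|X|^2+\delta z^2+D\mathcal E,
\end{equation}
where
\begin{align*}
\gamma={}&a(k-nf)+\cD b-2af\lambda^2s^2,\\
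\delta={}&a'+(n+2)te+s^2e'+af\left[2\lambda^2-\tfrac{n-1}n(2\lambda+\tau s^2)^2\right],\\
\mathcal E={}&(2af\lambda^2-b'+e\phi)|X|^2+\tfrac{n-1}ne\left[4\lambda+\tau(s^2+W)\right]z^2\\
&+eA(X,v)-eT(X,X).
\end{align*}
By \eqref{riccati} and \eqref{model}, $k-nf+\cD(f\lambda)=q$. Together with $a'=2\lambda a+\chi^2\sigma'$, this gives $\gamma=\chi^2\left[q\sigma-\frac12\cD(f\sigma')\right]$. Hence \eqref{ODE} says that
\begin{equation}\label{gamma}
\gamma=2aq-\mu f\chi^2\sigma'-\gamma_0 .
\end{equation}
In particular $\gamma$ is of class $C^1$.

\smallskip
\noindent\emph{Step 2: the square containing $y$.}
For a function $\beta(t)$, let $Z_*=Z_{a,b,e}-\gamma uX+\beta u^2v$. By \eqref{step1},
\begin{equation}\label{step2}
\dv Z_*=af|\cB|^2+\mathcal R(u,z)+D(\mathcal E-\beta'u^2),
\end{equation}
where $\mathcal R(u,z)=\delta z^2+(2\beta-\gamma')uz+(\cD\beta)u^2$. We shall choose $\beta$ so that $\mathcal R(u,z)=\delta y^2$. This is an identity between functions of $t$, so it can be checked on the punctured ball $B_h\setminus\{0\}$, where \eqref{step2} holds for every harmonic function.

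Take there a harmonic function $\varphi(r)\vartheta$, with $\vartheta$ of degree one and mean square $1$, and put $\zeta=s\varphi_r$. Then $s\zeta_r=(n-1)\varphi-(n-2)t\zeta$. The mean of $|X|^2$ on a geodesic sphere is $(\zeta^2+(n-1)\varphi^2)/s^2$, and $A(X,v)=\frac s2\partial_r|X|^2$. It follows that the mean of $\langle Z_*,v\rangle$ is
\begin{align*}
\Phi(\varphi,\zeta)={}&\frac{(n-1)af}{s^2}\left[2\varphi\zeta-t(\zeta^2+\varphi^2)\right]+(a+b+es^2)\zeta^2\\
&-\gamma\varphi\zeta+\left[(n-1)b+\beta s^2\right]\varphi^2 .
\end{align*}
Averaging \eqref{step2} over the sphere gives
\begin{equation}\label{flux}
\partial_r\left(s^{n-2}\Phi(\varphi,\zeta)\right)=s^{n-1}\left[af\,\operatorname{mean}|\cB|^2+\mathcal R(\varphi,\zeta)\right].
\end{equation}
Define $\beta$ on $(1,k]$ by $\Phi(1,\mu)=0$. By \eqref{model} and \eqref{gamma},
\[
\partial_\zeta\Phi(1,\mu)=2aq-\mu f\chi^2\sigma'-\gamma=\gamma_0 .
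\]
Therefore
\begin{equation}\label{Phi}
\Phi(\varphi,\zeta)=\alpha(\zeta-\mu\varphi)^2+\gamma_0\varphi(\zeta-\mu\varphi),
\end{equation}
where $\alpha$ is the coefficient of $\zeta^2$ in $\Phi$. Note that $\alpha(k)=a(k)$.

Apply \eqref{flux} to $\psi+\varepsilon\varphi$ and take the terms linear in $\varepsilon$. In $s^{n-2}\Phi$ this term is $\gamma_0s^{n-1}(\psi\varphi_r-\psi_r\varphi)$, which is constant by the Wronskian identity. In $|\cB|^2$ there is no such term, by Step 1. So $(1,\mu)$ is $\mathcal R$-orthogonal to $(\varphi,\zeta)$. At any given radius the pair $(\varphi,\zeta)$ is arbitrary. We conclude that
\[
\mathcal R(u,z)=\delta(z-\mu u)^2=\delta y^2 .
\]
In particular $\cD\beta=\mu^2\delta$. Since $\mu(1)=1$, the definition of $\beta$ shows that $s^2\beta$ is bounded. The solutions of $\cD G=0$ are the multiples of $s^{-n}$, and so $\beta=\cD^{-1}(\mu^2\delta)\in C^1([1,k])$.

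\smallskip
\noindent\emph{Step 3: the size of the coefficients.}
Lemmas \ref{lemest} and \ref{lemODE} give
\[
a=t^2+O_{2,2}(1/n),\qquad b=ft+O_{1,1}(k/n),\qquad e=\frac{2f}{nt}+O_{-1,2}(k/n^2),
\]
and also $|e|\leq Cf/(nt)$. Consequently,
\begin{equation}\label{sizes}
\delta=2t+O_{0,1}(k/n),\quad2af\lambda^2-b'=k+O_{0,0}(k/n),\quad\beta=O_{-3,1}(k/n).
\end{equation}
The last estimate uses $\mu^2\delta=O_{-2,1}(k)$ and Lemma \ref{lemest}.

We return to $M$ and to the eigenfunction $u$. Put
\[
\cQ=f\phi^2|\cB|^2+ky^2+kD|X|^2 .
\]
Since $W,D\leq\phi^2$, we have the pointwise bounds
\[
|z|\leq\phi|X|,\qquad|u|\leq C\phi\,(|y|+\phi|X|),\qquad|A|\leq|\cB|+C|X| .
\]
They imply
\begin{equation}\label{errors}
fD|A||X|\leq C\cQ,\qquad D|\beta'|u^2\leq\frac Cn\cQ .
\end{equation}
Hence \eqref{step2} and \eqref{sizes} give
\begin{equation}\label{E1}
\dv Z_*\geq f\phi^2|\cB|^2+2\phi y^2+kD|X|^2-eD\,T(X,X)-\frac Cn\cQ .
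\end{equation}

\smallskip
\noindent\emph{Step 4: absorbing the errors.}
We still need a positive multiple of $fy^2$ and a term that controls $T$. By \eqref{gradz}, $\nabla y=\Xi-TX$, where $\Xi=Av+(\phi-\mu)X-\mu'uv$. By \eqref{riccati} and \eqref{model2},
\[
\Xi=\cB v+\lambda DX+\frac{\mu'}\mu yv+\frac{n-1}n\tau Dzv .
\]
Thus $|\Xi|\leq C\left(\phi|\cB|+|y|+\sqrt D|X|\right)$. Let $U_*=y(yv+DX)$. Again the terms containing $T(X,v)$ cancel, and
\begin{align*}
\dv\Big(\frac f{n\phi}U_*\Big)={}&fy^2-\frac f{n\phi}D\,T(X,X)\\
&+\frac f{n\phi}\langle\Xi,2yv+DX\rangle-\frac k{n\phi^2}y(yW+Dz).
\end{align*}
Since $|2yv+DX|\leq\phi(2|y|+\sqrt D|X|)$ and $|yW+Dz|\leq\phi^2(|y|+\sqrt D|X|)$, we get
\begin{equation}\label{E2}
\dv\Big(\frac f{n\phi}U_*\Big)\geq fy^2-\frac f{n\phi}D\,T(X,X)-\frac Cn\cQ .
\end{equation}
Next, $f^2+\frac32f\phi\leq(f+\phi)^2=k^2$. So \eqref{divN} and \eqref{errors} give
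\begin{equation}\label{E3}
\frac{\dv N}{4nk}\geq\frac{f^2|T|^2|X|^2}{4nk}+\frac{fD}{4nk}T(X,X)-\frac14kD|X|^2-\frac Cn\cQ .
\end{equation}
In \eqref{E1}, \eqref{E2} and \eqref{E3}, the terms linear in $T$ have total size at most
\[
\frac{Cf}{n\phi}D|T||X|^2\leq\frac{f^2|T|^2|X|^2}{4nk}+\frac{C^2}nkD|X|^2 .
\]
Add the three inequalities and use $2\phi+f\geq k$. For the $C^1$ vector field
\[
Z=Z_*+\frac f{n\phi}U_*+\frac N{4nk}
\]
and for $n$ larger than an absolute constant, we obtain
\begin{equation}\label{final}
\dv Z\geq\Big(\frac34-\frac Cn\Big)\cQ\geq\frac12\cQ .
\end{equation}

\smallskip
\noindent\emph{Step 5: the boundary term.}
Evaluate all coefficients at $t=k$, where $f=b=e=0$. On $\partial M$,
\[
\langle Z,\nu\rangle=\left[|\nabla f|(ap^2+\beta)-\gamma p\right]u^2 .
\]
By Theorem \ref{thmA}, $cp\geq1/k$. Hence $ap^2+\beta\geq\frac1{2k^2}-\frac C{nk^2}>0$, and the right-hand side can only increase if $|\nabla f|$ is replaced by $c$. It then equals $c^{-1}\Phi(1,cp)u^2$. Integrating \eqref{final} and using \eqref{Phi}, we find
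\[
\frac c2\int_M\cQ\leq(cp-\mu)\left[a(cp-\mu)+\gamma_0\right].
\]
By \eqref{asymp}, $cp-\mu\geq1/k-\mu\geq-C/(nk)$. So the bracket is at least $k(1-C/n)>0$. Therefore $cp\geq\mu(k)$, which is $p\geq p_1(B_h)$ by \eqref{pball}.

If equality holds, then $\cQ\equiv0$, and so $D|X|^2\equiv0$. By unique continuation, $X\neq0$ on a dense set. Hence $D\equiv0$, and $M$ is isometric to $B_h$ by Lemma \ref{lemD}. The converse is clear.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
\begin{proof}
Normalize $f$ so that $|\nabla f|=1$ on $\partial M$. Then $k=h$. Put
\[
I=\int_Mf|\nabla u|^2,\qquad J=\int_Mf|\nabla^2u|^2,\qquad x=\frac{p(p-h)}K .
\]
Since $p>0$, \eqref{ineqC} is equivalent to $x>1/4$. By \eqref{basic},
\begin{equation}\label{C1}
x=nI+J/K .
\end{equation}
Green's identity, applied to $f$ and to each of $1$, $u$ and $u^2$, gives
\begin{equation}\label{C2}
\int_M\phi>0,\qquad\int_M\phi u=0,\qquad1=2I+n\int_M\phi u^2 .
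\end{equation}

\smallskip
\noindent\emph{The case $\kappa\leq0$.}
Let $\omega=f+\varepsilon$, and let $u_\varepsilon$ be $u$ minus its mean with respect to the weight $\omega$. Apply Lemma \ref{lemN} to $u_\varepsilon$ with $m=1/n$. A direct computation gives
\[
\rho_{1/n}=(n-1)K\omega+\frac\varepsilon\omega\Big(\frac{|\nabla f|^2}{n\omega}+\phi-(n-1)K\omega\Big).
\]
For all small $\varepsilon$, the last factor is positive on a fixed collar of $\partial M$. Outside this collar, $\omega$ is bounded away from zero. Hence $\rho_{1/n}\geq((n-1)K-o(1))\omega$ uniformly as $\varepsilon\to0$. The right-hand side of \eqref{neumann} is at most $\int_M\omega u_\varepsilon^2$, and $\int_M\omega u_\varepsilon^2=\int_M\omega\langle V,\nabla u\rangle$. By the Cauchy--Schwarz inequality,
\[
\big((n-1)K-o(1)\big)\int_M\omega u_\varepsilon^2\leq\int_M\omega|\nabla u|^2 .
\]
By \eqref{C2} and $\phi\leq K\omega$, we have $\int_M\phi u^2\leq\int_M\phi u_\varepsilon^2\leq K\int_M\omega u_\varepsilon^2$. Letting $\varepsilon\to0$ gives $\int_M\phi u^2\leq I/(n-1)$. Then \eqref{C2} gives $I\geq\frac{n-1}{3n-2}$, and \eqref{C1} gives
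\[
p(p-h)\geq\frac{n(n-1)K}{3n-2}=\frac R{3n-2}>\frac K4 .
\]

\smallskip
\noindent\emph{The case $\kappa>0$.}
Apply Lemma \ref{lemN} to $u$ with $m=0$ and $\varepsilon=h/K$, so that $K\omega=\phi$. Write $\rho=\rho_0=nKf+h$. Testing the equation $\dv(\omega V)=-\omega u$ against $fu/\omega$ gives
\[
\int_Mfu^2=\int_Mf\langle V,\nabla u\rangle+\varepsilon\int_Mu\ell .
\]
So \eqref{neumann} implies $\int_M\rho|V|^2\leq2\int_Mf\langle V,\nabla u\rangle$, that is,
\[
\int_M\rho\,\Big|V-\frac f\rho\nabla u\Big|^2\leq\Theta:=\int_M\frac{f^2}\rho|\nabla u|^2 .
\]
Note that $f\phi/\rho=f-(n-1)Kf^2/\rho$ and $\phi^2/\rho\leq K^2f^2/\rho+h$. Hence
\[
\int_M\phi u^2=\int_M\phi\langle V,\nabla u\rangle\leq I-(n-1)K\Theta+\sqrt{\Theta(K^2\Theta+hp)}\leq I+\sqrt{hp\,\Theta}.
\]
With \eqref{C1} and \eqref{C2}, this gives
\begin{equation}\label{C3}
1\leq\frac{n+2}nx+\sqrt{n^2hp\,\Theta}.
\end{equation}

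We split $hp=h(p-h)+h^2$. Since $nK\Theta\leq I\leq x/n$ and $0\leq h(p-h)\leq Kx$, we have
\begin{equation}\label{C4}
n^2h(p-h)\Theta\leq x^2 .
\end{equation}
Next we integrate $\dv(f^2|\nabla u|^2\nabla f)$. By Lemma \ref{lemD}, $|\nabla f|^2\leq1-2hf\leq1$. Therefore
\begin{align*}
n\int_Mf^2\phi|\nabla u|^2&=2\int_Mf|\nabla f|^2|\nabla u|^2+2\int_Mf^2\nabla^2u(\nabla u,\nabla f)\\
&\leq2I-4h\int_Mf^2|\nabla u|^2+\frac J{nK}+nK\int_Mf^3|\nabla u|^2 .
\end{align*}
Thus $(n+4)h\int_Mf^2|\nabla u|^2\leq2x/n$. Since $\rho\geq h$, it follows that
\begin{equation}\label{C5}
n^2h^2\Theta\leq\frac{2n}{n+4}x .
\end{equation}
Combining \eqref{C3}, \eqref{C4} and \eqref{C5}, we obtain
\[
1\leq\frac{n+2}nx+\sqrt{\frac{2n}{n+4}x+x^2}.
\]
The right-hand side is increasing for $x\geq0$. At $x=1/4$ it equals
\[
\frac14+\frac1{2n}+\frac14\sqrt{9-\frac{32}{n+4}}\leq1+\frac1{2n}-\frac4{3(n+4)}<1,
\]
because $n\geq3$. Hence $x>1/4$.
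\end{proof}

\subsection{Proof of Proposition \ref{examples}}
\begin{proof}
(i) We use the warped products of Miao and Tam. Let $(F^{n-1},g_F)$ be a closed hyperbolic manifold. For $r_0>1$, put $a=\frac{n-2}2r_0^{n-2}(r_0^2-1)$, and let $r(t)$ be the even solution of $r''=r+ar^{1-n}$ with $r(0)=r_0$. Then
\begin{equation}\label{energy}
(r')^2=r^2-1-\frac{2a}{n-2}r^{2-n}.
\end{equation}
By \cite[Proposition 3.1]{MT11}, the metric $dt^2+r^2g_F$ has $K=-1$, and a function $f(t)$ solves \eqref{VS} with $\kappa=n-1$ provided that $G:=r'f'-r''f+r$ vanishes.

Take $f=1-\phi$, where $\phi$ is the even solution of
\[
(r^{n-1}\phi')'=nr^{n-1}\phi,\qquad\phi(0)=1-\frac{r_0}{r''(0)}\in(0,1).
\]
Then $G(0)=0$ and $G'=-(n-1)r'G/r$, so $G=0$. For $t>0$ the function $\phi$ is increasing, and it is unbounded because $r'<r$ gives $(r^{n-1}\phi')'\geq\phi(0)(r^{n-1})'$. Thus $f$ has a unique positive zero $t_0$, and $[-t_0,t_0]\times F$ is $V$-static with $h=r'(t_0)/r(t_0)<1$.

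This number depends continuously on $r_0$ and does not depend on $F$. As $r_0\to1$ we have $\phi\to0$ locally uniformly, so $t_0\to\infty$, and $h\to1$ by \eqref{energy}. Hence every $h<1$ close to $1$ occurs.

Fix such an $h$. In every dimension at least two there is a closed hyperbolic manifold with positive first Betti number \cite{Millson}. The associated $j$-fold cyclic covers $F_j$ have first nonzero Laplace eigenvalue $\lambda_1(F_j)\to0$. Let $\iota$ be the deck involution of $F_{2j}\to F_j$, and let $M_j$ be the quotient of $[-t_0,t_0]\times F_{2j}$ by $(t,\xi)\mapsto(-t,\iota\xi)$. Then $M_j$ is $V$-static with connected boundary. A first eigenfunction of $F_j$, extended independently of $t$, has mean zero on $\partial M_j$. Its Rayleigh quotient is a fixed multiple of $\lambda_1(F_j)$, so $p_1(M_j)\to0$.

\smallskip
(ii) Consider the product
\[
M=\mathbb S^2_+\big(\sqrt{2/n}\big)\times\mathbb S^{n-2}\big(\sqrt{(n-3)/n}\big),
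\]
and let $f$ be the height function of the first factor. The Ricci tensor equals $\frac n2g$ on the first factor and $ng$ on the second. So $K=1$, and \eqref{hess} holds with $k=0$. The boundary is connected. Steklov eigenfunctions of the first factor are eigenfunctions of $M$, and hence $p_1^2\leq n/2=\frac R{2(n-1)}$.

On the other hand, $p_1(\mathbb S^n_+)=1/w_{n-1}$, where $w_j=\int_0^{\pi/2}\sin^j$. For $n=4$ we have $w_3^{-2}=9/4>2$. For $n\geq5$,
\[
w_{n-1}^{-2}>(w_{n-1}w_{n-2})^{-1}=\frac{2(n-1)}\pi>\frac n2 .\qedhere
\]
\end{proof}

\end{document}
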